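\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the Tur\'an number for odd-ballooning of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd-ballooning $T_o$ of a tree $T$ arises by extending every edge of $T$ to an odd cycle, with separate new vertices for separate edges. Zhu and Chen gave a formula for the Tur\'an number $ex(n,T_o)$ when $T_o$ is good and $n$ is large. We give a short proof that quotes only the K\H{o}v\'ari--S\'os--Tur\'an theorem and the Tutte--Berge formula. One double count replaces Simonovits' theorem on symmetric extremal graphs, and the decomposition family of $T_o$ need not be determined. We also observe that one term of the formula is undefined for some trees, and find $ex(n,T_o)$ for those trees as well.
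\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$, $\Delta(G)$ and $\nu(G)$ for the order, size, maximum degree and matching number of a graph $G$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, the set of neighbors of $v$ in $X$ is $N_X(v)$, and $d_X(v)=|N_X(v)|$. We call $X$ a \emph{covering} if every edge has an end in $X$, and \emph{complete to} $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$. The join of $G$ and $H$ is $G+H$, the edgeless graph of order $n$ is $E_n$, and $kK_2$ is a matching with $k$ edges. We write $H\subseteq G$ if $G$ contains a copy of $H$.

Let $f(\nu,\Delta)$ be the largest size of a graph with matching number at most $\nu$ and maximum degree at most $\Delta$. Abbott, Hanson and Sauer \cite{AHS} showed that $f(k-1,k-1)$ is $k^2-k$ for odd $k$ and $k^2-3k/2$ for even $k$, and Chv\'atal and Hanson \cite{CH} found all values of $f$. We shall use only the definition.

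The Tur\'an number $ex(n,\mathcal H)$ is the largest size of a graph of order $n$ that is \emph{$\mathcal H$-free}, that is, contains no member of $\mathcal H$. When a single $3$-chromatic graph $H$ is forbidden, the extremal graphs are close to the balanced complete bipartite graph $T_2(n)$. The following notion of Simonovits \cite{Sim74} records what cannot be added to $T_2(n)$.

\begin{definition}
For a $3$-chromatic graph $H$, the decomposition family $\mathcal M(H)$ consists of the minimal graphs $M$ whose insertion into one side of a sufficiently large $T_2(n)$ creates a copy of $H$.
\end{definition}

An \emph{odd-ballooning} of a graph is formed by adding, for each edge $xy$, a path of even length from $x$ to $y$ whose inner vertices are new and belong to no other added path. This path and $xy$ form an odd cycle $C(x,y)$. The Tur\'an problem for such graphs was first solved for stars.

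\begin{Theorem}[Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG}]\label{fan}
If $k\ge1$ and $n\ge 50k^2$, then $ex(n,K_1+kK_2)=\lfloor n^2/4\rfloor+f(k-1,k-1)$.
\end{Theorem}

\begin{Theorem}[Hou, Qiu and Liu \cite{HQL}, Yuan \cite{Yuan18}]\label{flower}
If $H$ is an odd-ballooning of $K_{1,k}$ other than $K_1+kK_2$, then $ex(n,H)=\lfloor n^2/4\rfloor+(k-1)^2$ for large $n$.
\end{Theorem}

Zhu, Kang and Shan \cite{ZKS} then treated paths and cycles, and Zhu and Chen \cite{ZC} treated trees. Work on other graphs has relied on Simonovits' progressive induction \cite{Sim68}, as in \cite{FHLS,ZY}, or on his theorem on symmetric extremal graphs \cite{Sim74}, as in \cite{CFZ}. Chen and Lin \cite{CL} recently found the sharp threshold for $n$ in Theorem \ref{fan}.

We keep the notation of \cite{ZC}. Let $T=T[A,B]$ be a tree with color classes $A$ and $B$, where $1\le a=|A|\le|B|$, and let $T_o$ be an odd-ballooning of $T$. An edge $xy$ of $T$ has \emph{Type I} if $C(x,y)$ is a triangle, and \emph{Type II} otherwise. We call $T_o$ \emph{good} if, for each edge of Type I, its end in $B$ is a leaf of $T$.

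\begin{definition}[\cite{Yuan22,ZC}]
For $q\ge1$, let $\mathcal B_q(T_o)$ be the family of all graphs $M[S]$, where $M\in\mathcal M(T_o)$ and $S$ is a covering of $M$ with $|S|<q$. If there are no such graphs, let $\mathcal B_q(T_o)=\{K_q\}$. Put $\mathcal B(T_o)=\mathcal B_a(T_o)$.
\end{definition}

Let $G(n,2,q)=E_{q-1}+T_2(n-q+1)$, with $W=V(E_{q-1})$ and with $X_1,X_2$ the two remaining parts. Inserting a graph $F$ into $X_1$ gives $G(n,2,q,F)$. Inserting also an $\mathcal H$-free graph of maximum size into $W$ gives $G(n,2,q,\mathcal H,F)$. Our aim is a short proof of the following theorem.

\begin{Theorem}[Zhu and Chen \cite{ZC}]\label{main}
Let $T_o$ be a good odd-ballooning of $T=T[A,B]$ for which $ex(a-1,\mathcal B(T_o))$ is defined. Let $u$ be a vertex of $A$ of least degree in $T$, let $k$ be this degree, and let $k_1$ be the number of edges of Type I at $u$. For all sufficiently large $n$,
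\[
ex(n,T_o)=e(G(n,2,a))+ex(a-1,\mathcal B(T_o))+
\begin{cases}(k-1)^2&\text{if }k>k_1,\\ f(k-1,k-1)&\text{if }k=k_1.\end{cases}
\]
For $k>k_1$ the value is attained by $G(n,2,a,\mathcal B(T_o),K_{k-1,k-1})$. For $k=k_1$ it is attained by $G(n,2,1,F)$, where $F$ is a graph attaining $f(k-1,k-1)$.
\end{Theorem}

That the middle term is defined, meaning that some graph of order $a-1$ is $\mathcal B(T_o)$-free, is tacitly assumed in \cite{ZC}. This is automatic for $k\ge2$ but can fail for $k=1$. Theorem \ref{rest} gives the answer when it fails, so every good odd-ballooning is covered.

The proof in \cite{ZC} first describes $\mathcal M(T_o)$ by splitting and peeling operations. It then uses Simonovits' theorem, the Chv\'atal--Hanson formula, a lemma on matchings in split trees, and two lemmas from \cite{EFGG}. We work with the cycles of $T_o$ directly. The lower bound comes from counting edges in two forests. For the upper bound, we arrange that every edge has a large degree sum, after which one double count gives all the structure needed (Lemma \ref{structure}). One inequality (Lemma \ref{count}) then serves both cases of the theorem. Theorems \ref{fan} and \ref{flower} are not used.

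Section 2 records two simple facts related to $\mathcal M(T_o)$, and Section 3 gives the counting tools. We prove Theorem \ref{main} in Section 4 and treat the remaining trees in Section 5.

\section{Decomposition family of $T_o$}

From now on $T_o$ is good and $h=|T_o|$. As $T$ is a tree, the cycles $C(x,y)$ are pairwise edge-disjoint and are the only cycles of $T_o$.

\begin{Lemma}\label{hosts}
$T_o\subseteq E_a+K_{h,h}$ and $T_o\subseteq hK_2+E_h$.
\end{Lemma}

\begin{proof}
The set $A$ is independent in $T_o$ and $T_o-A$ is a forest, which gives the first inclusion.

For the second, write each cycle as $C(x,y)=xz_1z_2\cdots z_{2\ell}x$, where $x\in A$ and $z_{2\ell}=y$. Let $I$ consist of $A$ and the vertices $z_3,z_5,\dots,z_{2\ell-1}$ of all the cycles. Then $I$ is independent, and the edges of $T_o-I$ are the edges $z_1z_2$. Here $z_1$ is a new vertex, while $z_2$ is a new vertex if $\ell\ge2$ and a leaf of $T$ if $\ell=1$. So $z_1$ and $z_2$ lie on no other cycle, and the edges $z_1z_2$ form a matching.
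\end{proof}

\begin{Lemma}\label{apex}
A graph $J$ of order $q-1$ is $\mathcal B_q(T_o)$-free if and only if $J+K_{h,h}$ is $T_o$-free.
\end{Lemma}

\begin{proof}
Since $|T_o|=h$, we have $T_o\subseteq J+K_{h,h}$ if and only if $T_o\subseteq (J+E_N)+E_N$ for large $N$. By the definition of $\mathcal M(T_o)$, this says that some $M\in\mathcal M(T_o)$ is contained in $J+E_N$ for large $N$. Equivalently, some $M\in\mathcal M(T_o)$ has a covering $S$, the set of vertices placed in $J$, with $M[S]\subseteq J$. Such an $S$ has fewer than $q$ vertices, and $K_q\not\subseteq J$, so the lemma follows.
\end{proof}

\section{Preliminaries}

We quote two classical results.

\begin{Lemma}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]\label{kst}
For every fixed $t$, $ex(n,K_{t,t})=o(n^2)$.
\end{Lemma}

\begin{Lemma}[Tutte--Berge formula \cite{Berge}]\label{tb}
Every graph $G$ has a vertex set $S$ such that $\nu(G)=|S|+\sum_D\lfloor |D|/2\rfloor$, where $D$ runs over the components of $G-S$.
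\end{Lemma}

The next two lemmas adapt the counting argument of \cite{EFGG}, which is also used in \cite{ZC}. The derivation of Lemma \ref{trunc} from the Tutte--Berge formula and the division into cases in Lemma \ref{count} appear, for friendship graphs, in \cite[Section 2]{CL}. We state Lemma \ref{count} in a form that reduces the problem to one side of the partition, whatever the cycle lengths are.

\begin{Lemma}\label{trunc}
If $\Delta(G)\le s$ and $b\ge0$, then
\[
\sum_{v\in V(G)}\min\{d(v),b\}\le\nu(G)\max\{b+s,\,2b+2\}.
\]
In particular, the sum is at most $2s\,\nu(G)$ if $b\le s-1$, and at most $(b+s)\nu(G)$ if $b\le s-2$.
\end{Lemma}

\begin{proof}
Take $S$ as in Lemma \ref{tb} and delete its vertices one at a time. Each deletion lowers the sum by at most $b+s$. A component $D$ of $G-S$ with $\lfloor|D|/2\rfloor=\ell$ then contributes at most $(2\ell+1)\min\{2\ell,b\}\le 2\ell b+2\ell=\ell(2b+2)$. Adding these bounds proves the lemma.
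\end{proof}

\begin{Lemma}\label{count}
Let $V(G)=X_1\cup X_2$ be a partition and $G_i=G[X_i]$. Let $s$ be an integer such that, for $i=1,2$, we have $\nu(G_i)\le s$ and
\begin{equation}\label{local}
d_{X_i}(v)+\nu\big(G[N_{X_{3-i}}(v)]\big)\le s\quad\text{for all }v\in X_i.
\end{equation}
Then $e(G)\le|X_1||X_2|+\max\{e(G_1),e(G_2),s^2\}$.
\end{Lemma}

\begin{proof}
Put $e_i=e(G_i)$ and $\nu_i=\nu(G_i)$. Let $m$ be the number of nonadjacent pairs between $X_1$ and $X_2$, and let $m(v)$ be the number of these pairs that contain $v$. We must bound $e(G)-|X_1||X_2|=e_1+e_2-m$.

For $v\in X_i$ we have $\nu(G[N_{X_{3-i}}(v)])\ge\nu_{3-i}-m(v)$. So (\ref{local}) gives $d_{X_i}(v)-m(v)\le s-\nu_{3-i}$, as well as $\Delta(G_i)\le s$. Summing over $X_i$, we get
\begin{equation}\label{side}
2e_i-m\le\sum_{v\in X_i}\min\{d_{X_i}(v),\,s-\nu_{3-i}\}.
\end{equation}
If $\nu_i=0$ or $\nu_{3-i}=s$ for some $i$, the right side is zero. Then $e_i\le m$, and $e_1+e_2-m\le e_{3-i}$.

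Otherwise $1\le\nu_1,\nu_2\le s-1$. Apply Lemma \ref{trunc} to (\ref{side}) and average over $i=1,2$. If $\nu_1=1$ or $\nu_2=1$, this gives $e_1+e_2-m\le s(\nu_1+\nu_2)\le s^2$. If $\nu_1,\nu_2\ge2$, it gives
\[
e_1+e_2-m\le\tfrac12\nu_1(2s-\nu_2)+\tfrac12\nu_2(2s-\nu_1)=s^2-(s-\nu_1)(s-\nu_2)\le s^2.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}

Put $s=k-1$. Let $c=s^2$ if $k>k_1$, and $c=f(s,s)$ if $k=k_1$. The graph $K_{s,s}$ shows that $c\ge s^2$ in both cases. If $k=k_1$, every neighbor of $u$ in $T$ is a leaf, so $a=1$ and $T_o=K_1+kK_2$.

\subsection{Lower bound of $ex(n,T_o)$}

Let $G$ be the graph named in Theorem \ref{main}. It has the stated size, and we show that it is $T_o$-free.

Suppose $k=k_1$. For $v\in X_2$, the edges of $G[N(v)]$ are those of $F$. For $v\in X_1$, the set $N_{X_1}(v)$ is a covering of $G[N(v)]$ with at most $s$ vertices. So no neighborhood contains $kK_2$, and $G$ is $T_o$-free.

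Suppose $k>k_1$. If $k=1$, then $X_1$ spans no edge and Lemma \ref{apex} applies. Let $k\ge2$, let $P$ and $Q$ be the sides of the inserted $K_{s,s}$, and assume that $T_o$ is a subgraph of $G$. Call an edge $xy$ of $T$ \emph{exposed} if $C(x,y)$ avoids $W$. The cycle of an exposed edge is odd, so it uses an edge between $P$ and $Q$. Choose one such edge from each of these cycles. The chosen edges are distinct and include at most one edge of any cycle of $T_o$, so they form a forest on $P\cup Q$. Hence
\begin{equation}\label{exposed}
\text{at most $2s-1$ edges of $T$ are exposed.}
\end{equation}

For $x\in A$, let $D_x$ consist of $x$ and the new vertices of the cycles through $x$. These $a$ sets are disjoint from each other and from $B$. Put $j=|W\cap B|$. At most $a-1-j$ of the sets $D_x$ meet $W$, so there is a set $A'\subseteq A$ of $j+1$ vertices $x$ with $D_x\cap W=\emptyset$. An edge $xy$ of $T$ with $x\in A'$ is exposed unless $y\in W$.

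If $j\ge1$, note that the forest $T[A'\cup(W\cap B)]$ has at most $2j$ edges. The number of exposed edges is therefore at least
\[
k(j+1)-2j=k+(k-2)j\ge 2k-2=2s,
\]
contrary to (\ref{exposed}). If $j=0$, then $A'=\{x\}$ and all edges of $T$ at $x$ are exposed. By symmetry assume $x\notin P$. There are at least $k$ cycles through $x$, they pairwise share only $x$, and each of them meets $P$. This contradicts $|P|=k-1$. Thus $G$ is $T_o$-free.

This argument makes no use of the graph placed in $W$. By Lemma \ref{apex}, it also shows that $ex(a-1,\mathcal B(T_o))$ is defined and equals $\binom{a-1}{2}$ whenever $k\ge2$.

\subsection{Upper bound of $ex(n,T_o)$}

The following lemma takes the place of Simonovits' theorem. Its first step is the familiar induction for Mantel's theorem. The idea of sorting vertices by their neighbors in a large complete bipartite subgraph comes from progressive induction \cite{Sim68}; see also \cite{ZY}. We state the lemma for general $q$ so that it can be used again in Section 5.

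\begin{Lemma}\label{structure}
Fix $q$ with $T_o\subseteq E_q+K_{h,h}$, and put $\sigma(G)=e(G)-e(G(|G|,2,q))$. Every sufficiently large $T_o$-free graph $G_0$ with $\sigma(G_0)\ge0$ has a subgraph $G$ with $\sigma(G)\ge\sigma(G_0)$ and a partition $V(G)=W\cup X_1\cup X_2$ such that
\begin{itemize}
\item $|W|=q-1$, and
\item for $i=1,2$, some set $Y_i\subseteq X_i$ of at least $h$ vertices is complete to $W\cup X_{3-i}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $e(G(n,2,q))-e(G(n-2,2,q))=n+q-2$. So if a graph of order $n$ has an edge $xy$ with $d(x)+d(y)\le n+q-2$, then deleting $x$ and $y$ raises $\sigma$ by at least one. Starting from $G_0$, make such deletions as long as possible. If $n$ vertices remain after $j$ deletions, then $j\le\sigma\le\binom n2$, and so $|G_0|=n+2j\le n^2$. The process therefore stops at a graph $G$ of large order $n$, with $\sigma(G)\ge\sigma(G_0)\ge0$ and
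\begin{equation}\label{ore}
d(x)+d(y)\ge n+q-1\quad\text{for every }xy\in E(G).
\end{equation}

Put $t_j=h(7h^2)^{q-j}$ for $0\le j\le q$. By Lemma \ref{kst}, $K_{t_0,t_0}\subseteq G$. Let $w\le q$ be the largest integer with $E_w+K_{t_w,t_w}\subseteq G$, and let $W,L_1,L_2$ be the three parts of such a subgraph, with $|W|=w$. As $t_q=h$ and $G$ is $T_o$-free, $w\le q-1$. Write $r=t_{w+1}\ge h$ and $t=t_w=7h^2r$. By the maximality of $w$,
\begin{equation}\label{oneside}
\min\{d_{L_1}(v),d_{L_2}(v)\}<r\quad\text{for every }v\notin W.
\end{equation}

Let
\[
X_i=\{v\notin W: d_{L_{3-i}}(v)\ge t-3hr\},
\]
so that $L_i\subseteq X_i$. Since $t-3hr\ge r$, each vertex of $X_i$ has fewer than $r$ neighbors in $L_i$ by (\ref{oneside}). In particular $X_1\cap X_2=\emptyset$. Any $2h$ vertices of $X_i$ have at least $t-6h^2r\ge h$ common neighbors in $L_{3-i}$, so $\nu(G[X_i])<h$ by Lemma \ref{hosts}. Every non-isolated vertex of $G[X_i]$ is adjacent to one of the fewer than $2h$ vertices of a fixed maximum matching, so at most $2hr$ non-isolated vertices lie in $L_i$. Hence we can choose a set $Y_i\subseteq L_i$ of exactly $p=t-2hr\ge h$ vertices with no neighbor in $X_i$.

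Let $Y=Y_1\cup Y_2$. A vertex of $W$ has $2p$ neighbors in $Y$. A vertex of $X_i$ has at most $p$, all of them in $Y_{3-i}$. By (\ref{oneside}), any other vertex has fewer than $(t-3hr)+r\le p$. Summing (\ref{ore}) over a perfect matching between $Y_1$ and $Y_2$, we obtain
\[
p(n+q-1)\le\sum_{y\in Y}d(y)=\sum_{v\in V(G)}d_Y(v)\le p(n+w)\le p(n+q-1).
\]
Equality holds throughout. Thus $w=q-1$, no vertex lies outside $W\cup X_1\cup X_2$, and $X_i$ is complete to $Y_{3-i}$.
\end{proof}

Let $G_0$ be an extremal $T_o$-free graph of large order $n$. By Lemma \ref{hosts} and the lower bound, Lemma \ref{structure} applies with $q=a$. Take $G$, $W$, $X_i$ and $Y_i$ from that lemma, and put $G_i=G[X_i]$. The next claim corresponds to Claims 2 and 3 of \cite{ZC}.

\begin{Claim}\label{embed}
Let $v\in X_i$. Then
\begin{enumerate}
\item[(1)] $d_{X_i}(v)+\nu(G[N_{X_{3-i}}(v)])\le s$;
\item[(2)] if $k>k_1$ and $d_{X_i}(v)=s$, then $N_{X_i}(v)$ is a covering of $G_i$.
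\end{enumerate}
\end{Claim}

\begin{proof}
Let $i=1$. Assuming that (1) or (2) fails, we build a copy of $T_o$. Every vertex that we choose ends up in this copy and $|Y_1|,|Y_2|\ge h$, so unused vertices of $Y_1$ and $Y_2$ are always available. Let $u_1,\dots,u_k$ be the neighbors of $u$ in $T$, with $uu_k$ of Type II if $k>k_1$.

An edge of $G_1$ at $v$ forms a triangle with any vertex of $Y_2$, and an edge in $N_{X_2}(v)$ forms a triangle with $v$. So if (1) fails, we find $k$ triangles $Z_1,\dots,Z_k$ in $G-W$ that pairwise share only $v$. If (2) fails, some edge $zz'$ of $G_1$ avoids $N_{X_1}(v)$, and hence also avoids $v$. We then find triangles $Z_1,\dots,Z_{k-1}$ and a pentagon $Z_k=vyzz'y'v$ with $y,y'\in Y_2$, again pairwise sharing only $v$. In either case each $Z_j$ has an edge $vy_j$ with $y_j\in X_2$.

Any edge $xy$ with $x\in X_1$ and $y\in X_2$ can be \emph{stretched} to a path $xy^*x^*y$, using unused vertices $y^*\in Y_2$ and $x^*\in Y_1$. While $Z_j$ is shorter than $C(u,u_j)$, stretch $vy_j$ and let $y^*$ be the new $y_j$. At the end $Z_j$ has the length of $C(u,u_j)$, and $y_j\in Y_2$ whenever $uu_j$ has Type II. Since $T_o$ is good, $y_j\in Y_2$ whenever $u_j$ is not a leaf of $T$.

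Now map $u$ to $v$, each $u_j$ to $y_j$, the set $A\setminus\{u\}$ onto $W$, and the rest of $B$ to unused vertices of $Y_2$. Each edge of $T$ not at $u$ becomes an edge between $W$ and $Y_2$. Extend it to a triangle by an unused vertex of $Y_1$, and stretch edges between $Y_1$ and $Y_2$ until the cycle has the required length. This gives $T_o\subseteq G$, a contradiction.
\end{proof}

By Claim \ref{embed}(1), $\Delta(G_i)\le s$. The same inequality at a vertex of $Y_{3-i}$ gives $\nu(G_i)\le s$.

\begin{Claim}\label{inner}
$e(G_i)\le c$ for $i=1,2$.
\end{Claim}

\begin{proof}
For $k=k_1$ this is the definition of $f(s,s)$. Let $k>k_1$. If $\Delta(G_i)=s$, then $G_i$ has a covering with $s$ vertices by Claim \ref{embed}(2), so $e(G_i)\le s^2$. If $\Delta(G_i)\le s-1$, then Lemma \ref{trunc} with $b=s-1$ gives $2e(G_i)\le2s\,\nu(G_i)\le2s^2$.
\end{proof}

Lemma \ref{count}, applied to $G-W$, now yields $e(G-W)\le|X_1||X_2|+c$. Since $G[W]+K_{h,h}\subseteq G$, the graph $G[W]$ is $\mathcal B(T_o)$-free by Lemma \ref{apex}. Finally, $|W|(|X_1|+|X_2|)+|X_1||X_2|\le e(G(|G|,2,a))$. Therefore
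\[
ex(n,T_o)-e(G(n,2,a))=\sigma(G_0)\le\sigma(G)\le e(G[W])+c\le ex(a-1,\mathcal B(T_o))+c.
\]
This proves Theorem \ref{main}.\hfill$\blacksquare$

\section{Remark on the term $ex(a-1,\mathcal B(T_o))$}

Let $q$ be the least integer with $T_o\subseteq E_q+K_{h,h}$. Equivalently, $q$ is the least size of an independent set of $T_o$ that meets every cycle. By Lemma \ref{hosts}, $1\le q\le a$. The number $ex(a-1,\mathcal B(T_o))$ is defined exactly when $E_{a-1}$ is $\mathcal B(T_o)$-free, and by Lemma \ref{apex} this means $q=a$.

The case $q<a$ does occur. Form $T$ from a path $x_1x_2x_3x_4$ by attaching two leaves to each of $x_1$ and $x_4$, and let all cycles of $T_o$ be pentagons. Then $T_o$ is good and $a=4$. However, $x_1$, $x_4$ and one new vertex of $C(x_2,x_3)$ form an independent set that meets every cycle. So $q\le3$, and $G(n,2,a)$ itself contains $T_o$ for large $n$.

For such trees $a$ has to be replaced by $q$. When $T_o$ has no triangle, the following result can also be deduced from the bounds of Zhai and Yuan \cite{ZY}.

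\begin{Theorem}\label{rest}
If $T_o$ is good and $q<a$, then for all sufficiently large $n$,
\[
ex(n,T_o)=e(G(n,2,q))+ex(q-1,\mathcal B_q(T_o)).
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{apex} and the minimality of $q$, the right side is defined and is a lower bound. For the upper bound, apply Lemma \ref{structure} to an extremal graph. Then $G[W]$ is $\mathcal B_q(T_o)$-free by Lemma \ref{apex}, so it is enough to show that $X_1$ and $X_2$ are independent.

Let $S$ be an independent set of $q$ vertices that meets every cycle of $T_o$. If $S\subseteq V(T)$, then $S$ contains exactly one end of each edge of $T$, so $S=A$ or $S=B$. This is impossible, as $q<a\le|B|$. Hence $S$ contains a new vertex $z$ of some cycle $C$. The set $S'=S\setminus\{z\}$ meets every other cycle, so it avoids $C$ by the minimality of $q$.

Let $z_1z_2$ be the edge of $C$ from the proof of Lemma \ref{hosts}. All neighbors of $z_1$ and $z_2$ lie on $C$, and thus outside $S'$. Deleting the edge $z_1z_2$ from $T_o-S'$ leaves a forest in which $z_1$ and $z_2$ are joined by a path of even length. Fix a proper $2$-coloring of this forest, and suppose that $X_i$ spans an edge $vv'$. Map $S'$ onto $W$, the vertices $z_1,z_2$ to $v,v'$, the rest of their color class into $Y_i\setminus\{v,v'\}$, and the other color class into $Y_{3-i}$. This embeds $T_o$ in $G$, a contradiction.
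\end{proof}

Since $e(G(n,2,a))-e(G(n,2,q))=(a-q)n/2+O(1)$, no constant put in place of the undefined term would make the formula of Theorem \ref{main} correct when $q<a$. Together, Theorems \ref{main} and \ref{rest} determine $ex(n,T_o)$ for every good odd-ballooning of a tree and all large $n$.

\begin{thebibliography}{99}

\bibitem{AHS} H. L. Abbott, D. Hanson and N. Sauer, Intersection theorems for systems of sets, \emph{J. Combin. Theory Ser. A} 12 (1972), 381--389.

\bibitem{Berge} C. Berge, Sur le couplage maximum d'un graphe, \emph{C. R. Acad. Sci. Paris} 247 (1958), 258--259.

\bibitem{CL} A. Chen and J. Lin, The sharp threshold for the Tur\'an number of friendship graphs, arXiv:2612.41903.

\bibitem{CFZ} W. Chen, L. Fang and Y. Zhang, Tur\'an number of the odd-ballooning of odd prisms, arXiv:2611.24048.

\bibitem{CH} V. Chv\'atal and D. Hanson, Degrees and matchings, \emph{J. Combin. Theory Ser. B} 20 (1976), 128--138.

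\bibitem{EFGG} P. Erd\H{o}s, Z. F\"uredi, R. J. Gould and D. S. Gunderson, Extremal graphs for intersecting triangles, \emph{J. Combin. Theory Ser. B} 64 (1995), 89--100.

\bibitem{FHLS} L. Fang, X. Huang, H. Lin and J. Shu, On the Tur\'an number of odd-ballooning of $3$-chromatic graphs, arXiv:2508.12826.

\bibitem{HQL} X. Hou, Y. Qiu and B. Liu, Tur\'an number and decomposition number of intersecting odd cycles, \emph{Discrete Math.} 341 (2018), 126--137.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 279--319.

\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.

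\bibitem{Yuan18} L.-T. Yuan, Extremal graphs for the $k$-flower, \emph{J. Graph Theory} 89 (2018), 26--39.

\bibitem{Yuan22} L.-T. Yuan, Extremal graphs for edge blow-up of graphs, \emph{J. Combin. Theory Ser. B} 152 (2022), 379--398.

\bibitem{ZY} Y. Zhai and X. Yuan, Tur\'an number for odd-ballooning of bipartite graphs, arXiv:2207.01759.

\bibitem{ZKS} H. Zhu, L. Kang and E. Shan, Extremal graphs for odd-ballooning of paths and cycles, \emph{Graphs Combin.} 36 (2020), 755--765.

\bibitem{ZC} X. Zhu and Y. Chen, Tur\'an number for odd-ballooning of trees, arXiv:2207.11506.

\end{thebibliography}

\end{document}
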